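\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Critical excited random walks]{Critical excited random walks on regular trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Basdevant and Singh located the boundary between recurrence and transience for excited random walks on the $b$-ary tree. We determine the behavior of the walk on this boundary. For every critical cookie environment we find the exact tails of the depth and of the duration of the excursions, and we show that the maximal displacement up to time $n$ is of order $n^\nu$ for an explicit $\nu$. Every value in $(0,1/2]$ occurs as $\nu$. If all cookies have positive strength, then the rescaled distance from the root converges to a reflected Brownian motion iff $q>1/(b+1)$, where $q$ is the probability of an outward step at a vertex without cookies. For $q<1/(b+1)$ the walk spends a positive fraction of its time at the root, although its return times have infinite mean.
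\end{abstract}
\maketitle

\section{Introduction}
A homogeneous random walk on a rooted regular tree is on the boundary between recurrence and transience when it steps towards the root with probability $1/2$. Its distance from the root is then a reflected simple random walk. Hence an excursion has depth $n$ or more with probability of order $n^{-1}$, it lasts longer than $n$ with probability of order $n^{-1/2}$, and the scaling limit is reflected Brownian motion. The same limit appears for critically biased walks on Galton--Watson trees, see \cite{PZ08} and \cite{AR17}. Here we solve the corresponding problem for excited random walks (ERWs), for which all three statements can fail.

Fix $b\ge2$. Let $\TT$ be the tree with root $o$ in which every vertex $x$ has $b$ children $x1,\dots,xb$, and let $|x|$ be the depth of $x$. The root carries a loop and counts as its own parent. A {\em cookie environment} is a vector $(p_1,\dots,p_M;q)\in[0,1)^M\times(0,1)$, where $M\in\N$. We put $p_i:=q$ for $i>M$. The ERW $(X_n)_{n\ge0}$ starts at $o$. On its $i$-th visit to a vertex it moves to each child with probability $p_i/b$ and to the parent with probability $1-p_i$. The model goes back to \cite{Vol03} for one cookie and to \cite{BS09} in general. Recent recurrence criteria for other trees can be found in \cite{LN26} and \cite{MN26}.

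The phase diagram is described by a matrix. Let $\eta_1,\eta_2,\dots$ be independent letters from $\{0,\dots,b\}$ with $P[\eta_i=0]=1-p_i$ and $P[\eta_i=k]=p_i/b$ for $1\le k\le b$. Denote by $\xi_k(j)$ the number of letters $k$ which precede the $j$-th letter $0$, with $\xi_k(0):=0$, and set
\[A(j,k):=b\,P[\xi_1(j)=k],\qquad j,k\in\N.\]
The matrix $A$ has finitely many communicating classes, all of which are intervals (Lemma \ref{classes}). For a class $I$ let $\rho(I):=\limsup_nA^n(j,j)^{1/n}$, where $j\in I$, and let $\rho:=\max_I\rho(I)$. Basdevant and Singh \cite{BS09} proved that the ERW
\begin{itemize}
\item is recurrent iff $q<b/(b+1)$ and $\rho\le1$,
\item has return times with finite mean if $q<b/(b+1)$ and $\rho<1$.
\end{itemize}
Our subject is the remaining recurrent case,
\begin{equation*}
q<\frac b{b+1}\qquad\mbox{and}\qquad\rho=1.\tag{CR}
\end{equation*}
As far as we know, nothing beyond recurrence has been proved for general environments of this kind.

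Call a class $I$ {\em critical} if $\rho(I)=1$. Let $\kappa\ge1$ be the number of critical classes and let $m_0$ be the smallest element of the highest one. If all $p_i$ are positive, then $A$ is irreducible and $\kappa=m_0=1$. Put
\begin{equation}\label{par}
\mu:=\frac q{b(1-q)}\in(0,1),\qquad \al:=\frac{\ln b}{\ln(1/\mu)},\qquad \si:=2^{-\kappa}.
\end{equation}
Let $R_m$ be the time at which the walk completes its $m$-th crossing of the loop and let $H_m:=\max\{|X_n|:n\le R_m\}$.

\begin{theorem}\label{tails}{\bf (Depth and duration of excursions)}
Assume {\rm (CR)}. There are $c_1,c_2\in(0,\infty)$ and a function $h:\N\to[0,\infty)$ with $h(m_0)=1$ such that for every $m\ge m_0$,
\begin{eqnarray}
\lim_{n\to\infty}n^{2\si}\,P[H_m\ge n]&=&c_1h(m),\label{t1}\\
\lim_{n\to\infty}n^{\si}\,P[R_m>n]&=&c_2h(m).\label{t2}
\end{eqnarray}
The ratio $h(m)/m^\al$, $m\ge m_0$, is bounded away from $0$ and $\infty$. In particular, $E[R_m]=\infty$ for $m\ge m_0$.
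\end{theorem}

\begin{theorem}\label{many}{\bf (Limit laws)}
Assume {\rm (CR)} and let $m\to\infty$. Then
\begin{equation}\label{frechet}
P\big[H_m\le x\,h(m)^{1/(2\si)}\big]\longrightarrow\exp\big(-c_1x^{-2\si}\big),\qquad x>0.
\end{equation}
Moreover, the following holds.
\begin{itemize}
\item[(a)] If $\al>\si$, then $R_m/h(m)^{1/\si}$ converges in distribution to the stable law with Laplace transform $\exp(-c_2\Gamma(1-\si)\la^\si)$.
\item[(b)] If $\al=\si$, then $R_m/m$ is tight in $[1,\infty)$.
\item[(c)] If $\al<\si$, then $R_m/m\to1/(1-2q)$ in probability.
\end{itemize}
\end{theorem}

Let $L_n:=\#\{m\ge1:R_m\le n\}$. We say that $Y_n$ is {\em of order} $a_n$ if $\limsup_nP[Y_n/a_n\notin[1/K,K]]\to0$ as $K\to\infty$.

\begin{cor}\label{expo}{\bf (Displacement exponent)}
Assume {\rm (CR)}. Then $L_n$ is of order $n^{\min\{1,\si/\al\}}$ and
\[\max_{k\le n}|X_k|\quad\mbox{is of order}\quad n^\nu,\qquad\mbox{where}\quad\nu:=\min\Big\{\frac12,\ 2^{\kappa-1}\al\Big\}.\]
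If $\nu<1/2$, then $L_n/n\to1-2q>0$ in probability.
\end{cor}

\begin{theorem}\label{inv}{\bf (Invariance principle)}
Assume {\rm (CR)} and $p_1,\dots,p_M>0$. Then $(|X_{\lfloor nt\rfloor}|/\sqrt n)_{t\ge0}$ converges in distribution in $D[0,\infty)$ to a positive multiple of reflected Brownian motion iff $q>1/(b+1)$.
\end{theorem}

There is no constraint on the pair $(\al,\kappa)$.

\begin{prop}\label{exist}{\bf (All exponents occur)}
For all $b\ge2$, $q\in(0,b/(b+1))$ and $\kappa\in\N$ there are $M$ and $p_1,\dots,p_M$ such that {\rm (CR)} holds with exactly $\kappa$ critical classes.
\end{prop}

\begin{remark}\label{one}{\rm {\bf (One cookie)}
The transition at $q=1/(b+1)$ is already present for $M=1$. If $b\mu^2<1$, then (CR) holds for
\[p_1=\frac{1-b\mu^2}{1+(b-1)\mu-b\mu^2}.\]
Formulas of this type are due to \cite{BS09}, and we verify this one in Section \ref{main}. Along this curve $\nu=\min\{1/2,\al\}$, and $\al$ ranges over $(0,2)$. The homogeneous walk is the point $p_1=q=1/2$, where $\al=1$.}
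\end{remark}

We do not obtain a functional limit theorem when $\al=\si$ or when some $p_i$ vanish.

\begin{problem}{\rm Identify the scaling limit of $|X|$ when $\al=\si$, and when $\al>\si$ and $\kappa\ge2$.}
\end{problem}

The proofs start from the observation of \cite{BS09} that the numbers of edge crossings up to time $R_m$ form a branching process (BP) with type space $\N_0$ and initial type $m$. The two parameters in (\ref{par}) enter at different stages.
\begin{itemize}
\item[(i)] Large types shrink by the factor $\mu$ per generation. An ancestor of type $m$ therefore has about $m^\al$ descendants in the first generation in which types are of order one.
\item[(ii)] From then on criticality governs the BP. Each further critical class halves the tail exponents.
\end{itemize}
For finitely many types the effect in (ii) is classical. See \cite{Ogu75} and \cite{FN76} for the survival probability and \cite{BD15} for dyadic exponents of algebraic generating functions. We need it for infinitely many types and with enough uniformity in the type to combine it with (i). For Theorem \ref{inv} we cut the path at the edges which are crossed downwards exactly once, a device taken from \cite{AR17}, and apply a theorem of de Raph\'elis \cite{Rap17}.

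Section \ref{bp} introduces the BP and Section \ref{mean} treats its mean matrix. The tails for a fixed initial type are found in Section \ref{asy}, and large initial types are the subject of Section \ref{large}. The statements above are proved in Section \ref{main}. Two quoted results are stated in the Appendix.

{\bf Notation.} The letter $C$ stands for finite constants which may depend on $b$, on the environment and on fixed exponents, and which may change from line to line. Functions on $\N$ are extended by $f(0):=0$. For $f$ defined on a subset of $\N$ we let $\|f\|_\be:=\sup_j|f(j)|/j^\be$, and we use the same symbol for the operator norm. We write $A_I$ for the restriction of $A$ to $I\times I$ and $\pi(f):=\sum_j\pi(j)f(j)$. Condition (CR) is assumed unless we are verifying it.

\section{Edge crossings and a branching process}\label{bp}
Attach to each $x\in\TT$ an independent copy $\eta^x$ of the word $\eta$, and let $\xi^x_k(j)$ be the corresponding counts. We realize the ERW by letting it read $\eta^x_i$ on its $i$-th visit to $x$. The letter $0$ sends it to the parent and the letter $k$ sends it to $xk$. Given $m\in\N$, define the {\em types}
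\[V(o):=m,\qquad V(xk):=\xi_k^x(V(x)).\]
This is a multitype BP with mean matrix $A$, in which type $0$ is absorbing. We indicate the initial type by writing $P_m$ and $E_m$. Let $S:=\sum_xV(x)$.

\begin{lemma}\label{coup}{\rm (cf.\ \cite{BS09})} If $V(o)=m$, then a.s.\ $S<\infty$ and
\begin{equation}\label{RH}
R_m=2S-m,\qquad H_m=\max\{|x|:V(x)>0\}.
\end{equation}
\end{lemma}
\begin{proof}
By the recurrence criterion quoted above, $R_m<\infty$ a.s. Let $U(x)$ be the number of steps from the parent of $x$ to $x$ up to time $R_m$, so that $U(o)=m$. Since the walk starts and ends at $o$, it has read exactly $U(x)$ zeros at $x$. The last letter read at $x$, if there is one, is a zero. Thus $U(xk)=\xi^x_k(U(x))$, and $U=V$ by induction. This gives (\ref{RH}).
\end{proof}

The number of ones between two consecutive zeros beyond position $M$ is geometric with mean $\mu$ and generating function
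\begin{equation}\label{phi}
\varphi(s)=\frac1{1+\mu-\mu s}.
\end{equation}

\begin{lemma}\label{mom}{\bf (Moments)} For all $r>0$, $j,m\ge1$ and $n\ge0$,
\begin{eqnarray}
E\big[|\xi_1(j)-\mu j|^r\big]&\le&Cj^{r/2},\label{conc}\\
E_m\Big[\sum_{|x|=n}V(x)^r\Big]&\le&Cb^n(1+m\mu^n)^r.\label{gen}
\end{eqnarray}
\end{lemma}
\begin{proof}
By Jensen's inequality we may assume $r\ge2$. Let $G(j)$ be the number of ones before the $j$-th zero in $\eta_{M+1},\eta_{M+2},\dots$. It is a sum of $j$ independent geometric variables with mean $\mu$, and $G((j-M)^+)\le\xi_1(j)\le M+G(j)$. So (\ref{conc}) follows from the Marcinkiewicz--Zygmund inequality.

Let $y_n$ be the $L^r(P_m)$-norm of $V(x)$ for $|x|=n$. By (\ref{conc}), $y_{n+1}\le\mu y_n+C\sqrt{y_n}$. Hence $\sqrt{y_{n+1}}\le\sqrt\mu\sqrt{y_n}+C$, and therefore $\sqrt{y_n}\le\sqrt{m\mu^n}+C$. This proves (\ref{gen}).
\end{proof}

\section{The mean matrix}\label{mean}
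\begin{lemma}\label{classes}{\bf (Classes)}
The communicating classes of $A$ are finitely many intervals, and the highest one contains all $j>M$. If $k$ lies in a higher class than $j$, then $A(j,k)=0$. If $A_I\ne0$, then
\begin{equation}\label{down}
A(j,k)>0\qquad\mbox{whenever}\quad k\le\min I\le j.
\end{equation}
\end{lemma}
\begin{proof}
Let $t(j)\le\infty$ be the essential supremum of $\xi_1(j)$. It is nondecreasing in $j$ and infinite for $j>M$. Replacing a letter 1 by a letter 2 does not change the probability of a word. Hence $A(j,k)>0$ iff $k\le t(j)$, and the types accessible from $j$ form an initial segment of $\N$.

Suppose that some $k>j$ is accessible from $j$. Then $t(j)>j$, since otherwise $\{1,\dots,j\}$ would be closed. Thus $A(i,j)>0$ for all $i\ge j$, and $j,\dots,k$ belong to one class. This proves the first two assertions. If $A_I\ne0$, then $\min I$ leads in one step to some element of $I$. So $t(\min I)\ge\min I$, which implies (\ref{down}).
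\end{proof}

Since $b\mu^\al=1$, we have $b\mu^\be<1$ for every $\be>\al$. By (\ref{conc}), for each $\theta>b\mu^\be$ there is $J$ such that
\begin{equation}\label{drift}
\sum_kA(j,k)k^\be\le\theta j^\be\qquad\mbox{for all }j>J.
\end{equation}

\begin{lemma}\label{spec}{\bf (Spectral gap)} Let $I$ be a class and $\be>\al$. If $\rho(I)<1$, then $\|A_I^n\|_\be$ decays exponentially. If $\rho(I)=1$, then there are positive functions $h_I$ and $\pi$ on $I$, not depending on $\be$, with
\[A_Ih_I=h_I,\quad\pi A_I=\pi,\quad\pi(h_I)=1,\quad\|h_I\|_\be<\infty,\quad\sum_j\pi(j)j^\be<\infty,\]
and there is $\zeta<1$ such that
\begin{equation}\label{gap}
\|A_I^nf-\pi(f)h_I\|_\be\le C\zeta^n\|f\|_\be\qquad\mbox{for all $f$ and $n$.}
\end{equation}
\end{lemma}
\begin{proof}
Let $r$ be the spectral radius of $A_I$ with respect to $\|\cdot\|_\be$. Clearly $\rho(I)\le r$, and if $r<1$ then $\|A_I^n\|_\be$ decays exponentially.

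Suppose that $r\ge1$, and take $\theta<1$ in (\ref{drift}). Separating the rows $j\le J$ from the others writes $A_I$ as the sum of an operator of finite rank and an operator of norm at most $\theta$. Hence the spectrum outside the disc of radius $\theta$ consists of poles of the resolvent. Since $A_I$ is positive, $r$ is one of these poles, and the leading Laurent coefficient there is a positive operator. Its range contains a nonnegative eigenfunction $h_I\ne0$, which is strictly positive by irreducibility.

The Doob transform $\widehat P(j,k):=A(j,k)h_I(k)/(rh_I(j))$ is an irreducible stochastic matrix on $I$, and it is aperiodic by (\ref{down}). The function $\Phi(j):=j^\be/h_I(j)$ is bounded away from $0$. Moreover, $\widehat P\Phi$ is finite, and $\widehat P\Phi(j)\le\theta\Phi(j)$ for $j>J$. Let $\widehat\pi$ be the stationary distribution provided by Lemma \ref{MT} and put $\pi:=\widehat\pi/h_I$. Applying that lemma to $f/h_I$ gives (\ref{gap}) with $r^{-n}A_I^n$ in place of $A_I^n$. In particular, $\rho(I)=r$. Under (CR) this forces $r=1$. Finally, $h_I(j)\pi(k)=\lim_nA^n(j,k)$ does not depend on $\be$.
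\end{proof}

\section{Asymptotics of the branching process}\label{asy}
For $j\ge1$, $n\ge0$ and $\la\in(0,1]$ let
\[u_n(j):=P_j[V(x)>0\mbox{ for some $x$ with $|x|=n$}],\qquad v_\la(j):=1-E_j[e^{-\la S}].\]
In this section and the next one we fix $\be:=2\al+1$. Then (\ref{drift}) holds with some $\theta<1/b$.

\begin{theorem}\label{bpt}
There are $c_1,c_3\in(0,\infty)$ and a function $h$ such that
\[\lim_{n\to\infty}\|n^{2\si}u_n-c_1h\|_{2\be}=0\qquad\mbox{and}\qquad\lim_{\la\searrow0}\|\la^{-\si}v_\la-c_3h\|_{2\be}=0.\]
The function $h$ vanishes below $m_0$, is positive on $[m_0,\infty)$, and satisfies $h(m_0)=1$, $Ah=h$ and $\|h\|_\be<\infty$.
\end{theorem}

For $u:\N\to[0,1]$ define
\[F(u)(j):=E\Big[1-\prod_{k=1}^b\big(1-u(\xi_k(j))\big)\Big],\qquad\Psi(u):=Au-F(u),\]
\[Q_i(u)(j):=\binom biE\Big[\prod_{k=1}^iu(\xi_k(j))\Big],\qquad i=2,3,\]
where $Q_3:=0$ if $b=2$. The Bonferroni inequalities, H\"older's inequality and (\ref{conc}) give
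\begin{equation}\label{bonf}
\begin{gathered}
b^{-1}Au\le F(u)\le Au,\qquad Q_2(u)-Q_3(u)\le\Psi(u)\le Q_2(u),\\
\|Q_i(u)\|_{i\be}\le C\|u\|_\be^i.
\end{gathered}
\end{equation}
Conditioning on the first generation yields
\begin{equation}\label{rec}
u_{n+1}=F(u_n),\qquad v_\la=F(v_\la)+r_\la,
\end{equation}
where $r_\la(j):=(1-e^{-\la j})(1-F(v_\la)(j))$. Since $S<\infty$ a.s., we have $u_n\searrow0$ and $v_\la\to0$ pointwise. Consequently,
\begin{equation}\label{rl}
0\le r_\la(j)\le\la j\qquad\mbox{and}\qquad r_\la(j)/\la\to j\quad\mbox{as }\la\searrow0.
\end{equation}

For a critical class $I$ extend $h_I$ by $0$ outside $I$. We claim that
\begin{equation}\label{B}
B_I:=\pi(Q_2(h_I))\in(0,\infty).
\end{equation}
Finiteness follows from (\ref{bonf}), because $\pi$ has all moments. If $B_I=0$, then an individual with type in $I$ never has two children with types in $I$. Then $I$ is finite, and the $j$-th row sum of $A_I$ is the probability of having a child with type in $I$. This is less than 1, since $\eta$ may begin with $j$ zeros. We would get $\rho(I)<1$, a contradiction.

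\begin{proof}[Proof of Theorem \ref{bpt}]
We go through the classes in increasing order. When we treat the class $I$, all functions are restricted to the types in or below $I$. By Lemma \ref{classes}, the relations (\ref{bonf}) and (\ref{rec}) remain valid for these restrictions. Only finitely many types lie below $I$. Let $s$ be the number of critical classes among $I$ and the classes below it. We prove the following by induction.
\begin{itemize}
\item If $s=0$, then $u_n$ decays exponentially and $v_\la/\la$ converges.
\item If $s\ge1$, then $n^{2^{1-s}}u_n$ and $\la^{-2^{-s}}v_\la$ converge in $\|\cdot\|_{2\be}$ to positive multiples of the same function $f$. This function satisfies $Af=f$ and $\|f\|_\be<\infty$. It vanishes below the $s$-th critical class and is positive elsewhere.
\end{itemize}
For the highest class $s=\kappa$, and the theorem follows after normalizing $f$.

For $j\in I$ let $a(u)(j):=\sum_{k<\min I}A(j,k)u(k)$. On $I$ the equations (\ref{rec}) read
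\begin{eqnarray}
u_{n+1}&=&A_Iu_n+a(u_n)-\Psi(u_n),\label{uI}\\
v_\la&=&A_Iv_\la+a(v_\la)+r_\la-\Psi(v_\la).\label{vI}
\end{eqnarray}

\textit{Noncritical classes.} Let $\rho(I)<1$, so that $\|A_I^n\|_\be$ and $\|A_I^n\|_{2\be}$ decay exponentially. Suppose first that $s\ge1$ and put $\ga:=2^{1-s}$. By the induction hypothesis $n^\ga a(u_n)$ converges uniformly to a positive multiple of $a(f)$, and $a(f)>0$ on $I$ by (\ref{down}). Dropping $\Psi\ge0$ from (\ref{uI}) and iterating gives $\|u_n\|_\be=O(n^{-\ga})$. By (\ref{bonf}), $\|\Psi(u_n)\|_{2\be}=O(n^{-2\ga})$. Iterating (\ref{uI}) once more shows that $n^\ga u_n$ converges on $I$ to the same multiple of $\sum_{k\ge0}A_I^ka(f)$. We take this sum as the extension of $f$ to $I$.

The same two steps, with $(1-A_I)^{-1}=\sum_kA_I^k$, apply to (\ref{vI}). There $r_\la$ is negligible by (\ref{rl}), so the same extension appears. If $s=0$, then $I$ is finite. The first step then gives the exponential decay of $u_n$ and $v_\la=O(\la)$, and the second step gives the convergence of $v_\la/\la$.

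\textit{Critical classes: the depth.} Let $\rho(I)=1$. Put $\delta_n:=\pi(u_n)$ and $\eps_n:=\max_{k<\min I}u_n(k)$, where $\max\emptyset:=0$. Then $\delta_n\searrow0$. We have $a(u_n)\le b\eps_n$, and (\ref{down}) gives $\eps_n\le C\pi(a(u_n))$. By the first inequality in (\ref{bonf}), $b\delta_{n+1}\ge\delta_n+\pi(a(u_n))$. Hence
\begin{equation}\label{slow}
\delta_{n-k}\le b^k\delta_n\qquad\mbox{and}\qquad\eps_n\le C\delta_n.
\end{equation}
For $j\in I$ with $j\le J$ we have $u_{n+1}(j)\le\delta_n/\pi(j)$. For $j>J$ we use $u_{n+1}\le Au_n$ and (\ref{drift}). Together these give $\|u_{n+1}\|_\be\le\theta\|u_n\|_\be+C\delta_n$. Since $\theta b<1$, iteration and (\ref{slow}) yield
\begin{equation}\label{harn}
\|u_n\|_\be\le C\delta_n,\qquad\mbox{and thus}\qquad\|\Psi(u_n)\|_{2\be}\le C\delta_n^2.
\end{equation}
Applying $\pi$ to (\ref{uI}) we obtain
\begin{equation}\label{proj}
0\le\delta_n-\delta_{n+1}=\pi(\Psi(u_n))-\pi(a(u_n)).
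\end{equation}
So $\eps_n=O(\delta_n^2)$ and $\delta_{n+1}/\delta_n\to1$. Iterating (\ref{uI}) and using (\ref{gap}) we now get
\[\|u_n-\delta_nh_I\|_{2\be}\le\eps_n+C\zeta^n+C\sum_{k<n}\zeta^k\delta_{n-1-k}^2=O(\delta_n^2).\]
By (\ref{bonf}), (\ref{harn}) and dominated convergence, (\ref{proj}) becomes
\begin{equation}\label{scal}
\delta_n-\delta_{n+1}=(B_I+o(1))\delta_n^2-\pi(a(u_n)).
\end{equation}

If $s=1$, then $\pi(a(u_n))$ decays exponentially and is therefore $o(\delta_n^2)$. Hence $1/\delta_{n+1}-1/\delta_n\to B_I$, and $n\delta_n\to1/B_I$.

If $s\ge2$, then the induction hypothesis gives $\pi(a(u_n))\sim Dn^{-\ga}$ with $\ga=2^{2-s}\le1$ and $D>0$. Since the left side of (\ref{scal}) is nonnegative, $\liminf_nn^\ga\delta_n^2\ge D/B_I$. For the opposite bound fix $y\in(0,1)$ and sum (\ref{scal}) over the indices in $[yn,n]$. By the monotonicity of $(\delta_n)$,
\[(B_I+o(1))\delta_n^2\le(D+o(1))(yn)^{-\ga}+o(1/n).\]
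Letting $n\to\infty$ and then $y\nearrow1$ shows that $n^\ga\delta_n^2\to D/B_I$.

In both cases $n^{2^{1-s}}u_n$ converges to a positive multiple of $f:=h_I$.

\textit{Critical classes: the duration.} Put $\delta:=\pi(v_\la)$ and $\eps:=\max_{k<\min I}v_\la(k)$, and note that $\delta\to0$ as $\la\searrow0$. On $I$ we have $v_\la\ge a(v_\la)/b$ and $v_\la\ge1-e^{-\la}$, so $\eps+\la\le C\delta$. As before, $\|v_\la\|_\be\le\theta\|v_\la\|_\be+C\delta$. Hence $\|v_\la\|_\be\le C\delta$ and $\|\Psi(v_\la)\|_{2\be}\le C\delta^2$. Applying $\pi$ to (\ref{vI}) gives
\begin{equation}\label{proj2}
\pi(\Psi(v_\la))=\pi(a(v_\la))+\pi(r_\la).
\end{equation}
Together with (\ref{rl}) this shows that $\eps+\la=O(\delta^2)$. Iterating (\ref{vI}) and using (\ref{gap}) we find $\|v_\la-\delta h_I\|_{2\be}=O(\delta^2)$. So the left side of (\ref{proj2}) equals $(B_I+o(1))\delta^2$. By the induction hypothesis and (\ref{rl}), the right side is asymptotic to a positive multiple of $\la^{2^{1-s}}$. Thus $\la^{-2^{-s}}v_\la$ converges to a positive multiple of $h_I$. This completes the induction.
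\end{proof}

\section{Large initial types}\label{large}
\begin{lemma}\label{grow}
Let $\ga\in\R$ and let $f:\N_0\to[0,\infty)$ grow at most polynomially. Suppose that $f(j)=\mu^{-\ga}E[f(Y_j)]$ for all large $j$, where $E[|Y_j-\mu j|^r]=O(j^{r/2})$ for every $r>0$. Then $\limsup_jf(j)/j^\ga<\infty$. If $f(j)>0$ for all large $j$, then also $\liminf_jf(j)/j^\ga>0$.
\end{lemma}
\begin{proof}
Let $g(j):=f(j)/j^\ga$ and $K_j:=\{k\in\N:|k-\mu j|\le j^{2/3}\}$. Both $P[Y_j\notin K_j]$ and $E[f(Y_j),Y_j\notin K_j]$ decay faster than any power of $j$. Hence there is $j_0$ such that for $j\ge j_0$,
\[(1-Cj^{-1/3})\min_{K_j}g\ \le\ g(j)\ \le\ (1+Cj^{-1/3})\max_{K_j}g+j^{-1/3}.\]
Enlarge $j_0$ so that $Cj^{-1/3}<1/2$ and $K_j\subseteq[\mu j/2,(1+\mu)j/2]$ for $j\ge j_0$. For the second claim, also arrange that $f>0$ on $[\mu j_0/2,\infty)$. Now iterate either inequality until the index falls into $[\mu j_0/2,j_0)$. The indices decrease geometrically, so the sum of the terms $j^{-1/3}$ along the way is bounded. Both claims follow.
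\end{proof}

From now on fix $\tau\in(\al,2\al)$ with $\tau\ge2\al-1$.

\begin{lemma}\label{hh}{\bf (Growth of $h$)}
The ratio $h(j)/j^\al$, $j\ge m_0$, is bounded away from $0$ and $\infty$. Moreover,
\begin{equation}\label{var}
{\rm Var}\Big[\sum_{k=1}^bh(\xi_k(j))\Big]\le Cj^\tau,\qquad j\ge1.
\end{equation}
\end{lemma}
\begin{proof}
The equation $Ah=h$ says that $h(j)=\mu^{-\al}E[h(\xi_1(j))]$. So the first claim follows from Lemma \ref{grow}.

Since $u_n(j)=P[H_j\ge n]$ is nondecreasing in $j$, we have $\Delta(j):=h(j+1)-h(j)\ge0$. For $j\ge M$ the $j$-th zero occurs at position $M$ or later. Hence $\xi_1(j+1)=\xi_1(j)+G$, where $G$ is geometric with mean $\mu$ and independent of $\xi_1(j)$. Let $G'$ be independent of $\eta$ with $P[G'=k]=P[G>k]/\mu$ for $k\ge0$. Then
\[\Delta(j)=b\sum_{k\ge0}P[G>k]\,E[\Delta(\xi_1(j)+k)]=\mu^{1-\al}E[\Delta(\xi_1(j)+G')].\]
Lemma \ref{grow} gives $\Delta(j)\le Cj^{\al-1}$ for $j\ge1$. By (\ref{conc}) the event $\{|\xi_1(j)-\mu j|>j^{2/3}\}$ is negligible, and we obtain $E[(h(\xi_1(j))-h(\lfloor\mu j\rfloor))^2]\le Cj^{2\al-1}$. This implies (\ref{var}).
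\end{proof}

Let $n(m):=\lfloor\ln m/\ln(1/\mu)\rfloor$. Then
\begin{equation}\label{nm}
1\le m\mu^{n(m)}<1/\mu\qquad\mbox{and}\qquad b^{n(m)}\le m^\al\le Ch(m)\quad\mbox{for }m\ge m_0.
\end{equation}

\begin{prop}\label{prod}
Let $y\ge0$ and let $g_m:\N\to[0,1]$ satisfy $\|h(m)g_m-yh\|_{2\be}\to0$ as $m\to\infty$. Then
\[\lim_{m\to\infty}E_m\Big[\prod_{|x|=n(m)}\big(1-g_m(V(x))\big)\Big]=e^{-y}.\]
\end{prop}
\begin{proof}
The process $W_k:=\sum_{|x|=k}h(V(x))$ is a martingale with $W_0=h(m)$. By (\ref{var}), (\ref{gen}) and $b\mu^\tau<1$,
\[{\rm Var}_m[W_{n(m)}]\le C\sum_{k<n(m)}b^k(m\mu^k)^\tau\le Cm^\tau=o(h(m)^2).\]
Thus $W_{n(m)}/h(m)\to1$ in probability. By (\ref{gen}) and (\ref{nm}), $\sum_{|x|=n(m)}V(x)^r$ has expectation at most $Ch(m)$ for each $r>0$. Using this with $r=2\be$ and with $r=4\be$ we get
\[\sum_{|x|=n(m)}g_m(V(x))\to y\qquad\mbox{and}\qquad\sum_{|x|=n(m)}g_m(V(x))^2\to0\]
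in probability. The product therefore tends to $e^{-y}$ in probability, and it is bounded.
\end{proof}

For the invariance principle we stop the BP at type 1. The {\em block} $\BB$ consists of $o$ and of all $x$ such that every vertex other than $o$ on the path from $o$ to $x$ has type at least 2. The {\em line} $\LL$ consists of the vertices $x\ne o$ of type 1 whose parent lies in $\BB$.

\begin{lemma}\label{block}
Assume $p_1,\dots,p_M>0$. For each $r>\al$ there is $\zeta<1$ such that for all $m\ge1$ and $k\ge0$,
\begin{equation}\label{bl}
E_m\Big[\sum_{x\in\BB\cup\LL,\ |x|=k}V(x)^r\Big]\le C\zeta^km^r.
\end{equation}
Moreover, $E_m[\#\LL]=h(m)$ and ${\rm Var}_m[\#\LL]\le Cm^\tau$.
\end{lemma}
\begin{proof}
All entries of $A$ are positive, so $\N$ is the only class. Let $A'$ be the restriction of $A$ to $\{2,3,\dots\}$. Suppose that its spectral radius with respect to $\|\cdot\|_r$ is at least 1. As in the proof of Lemma \ref{spec}, there is then a positive $f$ with $\|f\|_r<\infty$ and $A'f\ge f$. Setting $f(1):=0$ we get
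\[\pi(f)=\pi(Af)\ge\pi(f)+\pi(1)Af(1)>\pi(f),\]
which is absurd. So the spectral radius is less than 1, and (\ref{bl}) follows.

Since $h(1)=1$, the process
\[\#\{x\in\LL:|x|\le k\}+\sum_{x\in\BB,\ |x|=k}h(V(x)),\qquad k\ge0,\]
is a martingale. It starts at $h(m)$ and is eventually equal to $\#\LL$. By (\ref{var}) and (\ref{bl}) with $r=\tau$, its variance is bounded by $Cm^\tau$.
\end{proof}

\section{Proofs of the main results}\label{main}
\begin{proof}[Proof of Theorem \ref{tails}]
By (\ref{RH}), $P[H_m\ge n]=u_n(m)$. So (\ref{t1}) is contained in Theorem \ref{bpt}. The same theorem gives $v_\la(m)\sim c_3h(m)\la^\si$. By Karamata's Tauberian theorem \cite[XIII.5]{Fel71},
\[P_m[S>n]\sim\frac{c_3h(m)}{\Gamma(1-\si)}\,n^{-\si}.\]
Since $R_m=2S-m$, this is (\ref{t2}) with $c_2:=2^\si c_3/\Gamma(1-\si)$. The growth of $h$ was found in Lemma \ref{hh}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{many}]
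Fix $x>0$ and let $k(m):=\lfloor xh(m)^{1/(2\si)}\rfloor+1-n(m)$. Conditioning on generation $n(m)$ shows that the probability in (\ref{frechet}) is the expectation in Proposition \ref{prod} with $g_m=u_{k(m)}$. Since $n(m)=O(\ln m)$, Theorem \ref{bpt} shows that this proposition applies with $y=c_1x^{-2\si}$. This proves (\ref{frechet}).

Write $S=S'+S''$, where $S'$ is the sum over $|x|<n(m)$. Applying Proposition \ref{prod} to $g_m=v_{\la h(m)^{-1/\si}}$ gives
\begin{equation}\label{stable}
E_m\big[\exp\big(-\la S''/h(m)^{1/\si}\big)\big]\longrightarrow\exp(-c_3\la^\si),\qquad\la>0.
\end{equation}
By (\ref{gen}) and (\ref{nm}), a generation $k<n(m)$ contributes at most $Cm(b\mu)^k$ to $E_m[S']$. Hence $E_m[S']\le C(m+m^\al)\ln m$ for $m\ge2$. If $\al>\si$, then this is $o(m^{\al/\si})$, and (a) follows from (\ref{RH}) and (\ref{stable}).

If $\al\le\si$, then $b\mu=\mu^{1-\al}<1$. By (\ref{conc}), $V(x)/m\to\mu^{|x|}$ in probability for each fixed $x$. The generations $K\le k<n(m)$ contribute at most $C(b\mu)^K$ to $E_m[S'/m]$. So $S'/m\to1/(1-b\mu)$ in probability. By (\ref{stable}), $S''/m$ is tight if $\al=\si$ and tends to 0 if $\al<\si$. Since $2/(1-b\mu)-1=1/(1-2q)$, this proves (b) and (c).
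\end{proof}

\begin{proof}[Proof of Corollary \ref{expo}]
By Theorems \ref{tails} and \ref{many}, $R_m$ is of order $m^{\max\{1,\al/\si\}}$ and $H_m$ is of order $m^{\al/(2\si)}$. The claims about $L_n$ follow from $\{L_n\ge m\}=\{R_m\le n\}$ and Theorem \ref{many}(c). On the event $\{m\le L_n<m'\}$ we have $H_m\le\max_{k\le n}|X_k|\le H_{m'}$. Choosing for $m$ and $m'$ a small and a large multiple of $n^{\min\{1,\si/\al\}}$ gives the exponent $\frac\al{2\si}\min\{1,\si/\al\}=\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inv}]
Here $\si=1/2$, and $q>1/(b+1)$ is equivalent to $\al>1/2$. Reflected Brownian motion spends no time at $0$, so the convergence in question would imply $L_n/n\to0$ in probability. For $\al\le1/2$ this contradicts Corollary \ref{expo}. Assume from now on that $\al>1/2$.

\textit{Independent excursions.} Let $Y=(Y_k)_{k\ge0}$ be the concatenation of independent copies of $(|X_k|)_{0\le k<R_1}$. We represent $Y$ as the height process of a forest as in Lemma \ref{Rap}. In each copy, the fertile individuals are the vertices $x$ of type 1, including the root. The walk traverses the subtree of such an $x$ during a single time interval, and $x$ represents the first instant of this interval. Let $\BB_x$ and $\LL_x$ be the block and the line of this subtree. We give $x$ a sterile child for every later instant at which the walk is at some $z\in\BB_x$, and a fertile child for every $z\in\LL_x$. In both cases the edge length is $|z|-|x|$. The children are ordered chronologically. Then depth-first order is the order of time, and the height process is $Y$.

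By the branching property the families are i.i.d., each having the law of the family of $o$ under $P_1$. By Lemma \ref{block} the number of fertile children has mean $h(1)=1$ and finite variance. The variance is positive because $\LL$ may be empty. The number of visits to a vertex $z$ is $V(z)+\sum_kV(zk)$. So (\ref{bl}) shows that the number of children has finite mean, and that the expected number of children with edge length greater than $y$ decays exponentially in $y$. By Lemma \ref{Rap}, $(Y_{\lfloor nt\rfloor}/\sqrt n)_{t\ge0}$ converges to a positive multiple of reflected Brownian motion.

\textit{Comparison with the walk.} Fix $T>0$. Let $m:=\lceil Kn^{1/(2\al)}\rceil$ and consider the BP with initial type $m$. By Theorem \ref{many}(a), $\liminf_nP[R_m>Tn]$ is arbitrarily close to 1 if $K$ is large.

Before time $R_m$ the walk is either in $\BB$ or on its unique excursion into the subtree of some $x\in\LL$. The sets $\BB$ and $\LL$, and the order in which the vertices of $\LL$ are visited, can be determined without reading any word in these subtrees. Given this information, the excursions are independent and, with depth measured from $x$, distributed like $(|X_k|)_{k<R_1}$. Listing them in order of appearance and appending further independent copies gives a version of $Y$.

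Let $s(k)$ be the number of instants before $k$ which the walk spends outside $\BB$. If $X_k\in\BB$, then $Y_{s(k)}=0$. Otherwise $|X_k|=Y_{s(k)}+|x|$ for some $x\in\LL$. Hence for all $k<R_m$,
\[\big||X_k|-Y_{s(k)}\big|\le\max_{x\in\BB\cup\LL}|x|,\qquad0\le k-s(k)\le2\sum_{x\in\BB\cup\LL}V(x).\]
Apply (\ref{bl}) with some $r\in(\max\{1,\al\},2\al)$. It shows that the first bound is $O(\ln n)$ with probability tending to 1, and that the second bound has expectation $O(m^r)=o(n)$. Since the limit of the rescaled $Y$ is continuous, the rescaled $|X|$ has the same limit on $[0,T]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exist}]
We build the stack from $\kappa$ layers. Layer $k$ consists of $d_k$ cookies of strength $x_k\in(0,1)$, followed by $d_k$ cookies of strength 0. Put $t_k:=d_1+\dots+d_k$ and $t_0:=0$. For $j\in I_k:=(t_{k-1},t_k]$ the $j$-th cookie of strength 0 lies in layer $k$. So the largest possible value of $\xi_1(j)$ is $t_k$. Hence $I_k$ is a class, and $A_{I_k}$ depends only on the first $k$ layers.

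Suppose that the first $k-1$ layers have been chosen. The spectral radius of the finite matrix $A_{I_k}$ is continuous in $x_k\in[0,1]$, and it vanishes at $x_k=0$. If $x_k=1$ and $j>2t_{k-1}$, then $\xi_1(j)$ dominates a binomial variable with parameters $d_k$ and $1/b$. For large $d_k$ this variable exceeds $2t_{k-1}$ with probability greater than $1/b$. The restriction of $A$ to $(2t_{k-1},t_k]$ then has all row sums greater than 1. By the intermediate value theorem, some $x_k\in(0,1)$ gives $\rho(I_k)=1$.

Finally, append $\ell>\al$ further cookies of strength 0. The types in $(t_\kappa,t_\kappa+\ell]$ are singleton classes with $A(j,j)=0$. For $j=t_\kappa+\ell+i$ with $i\ge1$, the variable $\xi_1(j)$ is at most $t_\kappa$ plus a sum of $i$ independent geometric variables with mean $\mu$. By (\ref{phi}), $\varphi(1/\mu)=1/\mu$, and so
\[\sum_kA(j,k)\mu^{-k}\le b\mu^{-t_\kappa-i}=b\mu^\ell\mu^{-j}.\]
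Thus the highest class $I$ satisfies $\rho(I)\le b\mu^\ell<1$.
\end{proof}

\begin{proof}[Proof of Remark \ref{one}]
For $M=1$ and $j\ge1$ we have $E[s^{\xi_1(j)}]=g(s)\varphi(s)^j$, where
\[g(s):=(1-p_1)(1+\mu-\mu s)+p_1(b-1+s)/b.\]
Hence $\sum_{j\ge1}\mu^jE[s^{\xi_1(j)}]=\mu g(s)/(1-\mu s)$. Since $g$ is affine, comparing the coefficients of $s^k$ for $k\ge1$ shows that $(\mu^j)_{j\ge1}$ is a left eigenvector of $A$ with eigenvalue $b\mu g(1/\mu)$. For the stated $p_1$ this eigenvalue is 1. So $\rho\le1$, while the spectral radius of $A$ with respect to $\|\cdot\|_\be$ is at least 1. The proof of Lemma \ref{spec} shows that the two are then equal.
\end{proof}

\section{Appendix: Two quoted results}
\begin{lemma}\label{MT}{\bf (\cite[Th.\ 16.0.1]{MT09})}
Let $\widehat P$ be an irreducible aperiodic stochastic matrix on a countable set. Let $\Phi$ be a finite function with $\inf\Phi>0$ such that $\widehat P\Phi$ is finite and $\widehat P\Phi\le\theta\Phi$ outside a finite set, for some $\theta<1$. Then $\widehat P$ has a stationary distribution $\widehat\pi$ with $\widehat\pi(\Phi)<\infty$. Moreover, there are $C<\infty$ and $\zeta<1$ such that $|\widehat P^ng-\widehat\pi(g)|\le C\zeta^n\Phi$ for all $n\ge0$ and all $g$ with $|g|\le\Phi$.
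\end{lemma}

\begin{lemma}\label{Rap}{\bf (\cite[Th.\ 1]{Rap17})}
Consider an infinite sequence of ordered trees with fertile roots. Fertile individuals have i.i.d.\ finite ordered families, in which every child is either fertile or sterile and has a nonnegative edge length. Sterile individuals have no children. Assume that
\begin{itemize}
\item the number of children has finite mean,
\item the number of fertile children has mean $1$ and variance in $(0,\infty)$,
\item the edge lengths of fertile children are positive,
\item the expected number of children with edge length greater than $y$ is $o(y^{-2})$ as $y\to\infty$.
\end{itemize}
Let $Y_k$ be the sum of the edge lengths between the $k$-th individual in depth-first order and its root. Then $(Y_{\lfloor nt\rfloor}/\sqrt n)_{t\ge0}$ converges in distribution in $D[0,\infty)$ to a positive multiple of reflected Brownian motion.
\end{lemma}

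\end{document}
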